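# On the Smoothed Complexity of Multiplicative Voronoi Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** An adversary chooses $n$ points in the plane and a weight for each, and every weight is then perturbed by independent noise of relative magnitude $\sigma$. We show that the resulting multiplicative Voronoi diagram has expected complexity $O(n\sigma^{-1/4}\log^4(2/\sigma))$. We also give an $\Omega(n\sigma^{-1/4})$ lower bound for every $\sigma\ge n^{-4}$, so the exponent $1/4$ is exact. In $\mathbb R^d$ we prove a bound of $O(n\sigma^{-(d-1)/2})$. This is linear in $n$ in every fixed dimension, and its exponent is optimal up to an additive $O(\sqrt d)$.

## 1. Introduction

In a *multiplicative Voronoi diagram*, each site $a$ has a weight $w_a>0$, and a point $x$ is assigned to the site minimizing $w_a\|x-a\|$. Cells may be disconnected, and the worst case complexity in the plane is $\Theta(n^2)$ [AE84]. In $\mathbb R^d$ it is $\Omega(n^{\lceil d/2\rceil})$ even with equal weights.

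Har-Peled and Raichel [HR15] observed that the quadratic constructions are fragile, in that slightly changing the weights destroys most of their complexity. We determine how much of it can survive a change of a given size.

**Randomly assigned weights.** Building on work of Agarwal *et al.* [AHKS14], Har-Peled and Raichel proved an $O(n\log^2 n)$ bound in the plane when all weights come from one distribution, or are randomly permuted among the sites. Chang *et al.* [CHR16] extended this approach to several attributes per site. Fan and Raichel [FR20] obtained a linear bound for weights sampled from a set of constant size.

**Random locations.** Fan and Raichel also proved a linear bound for arbitrary weights when the sites are uniform in a square. Bläsius *et al.* [BFGLR20] studied random locations in higher dimensions. In all of these models, the weight of a site is independent of its location, so the random input is not a small change of a given input.

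**Smoothed analysis.** Small changes are the subject of smoothed analysis [ST04], where an adversarial input is slightly perturbed. Such bounds are known for convex hulls [DGGT16, HLZ25]. We know of no previous subquadratic bound of this kind for multiplicative diagrams. There are *approximate* weighted diagrams of linear size [GSW24], but they do not bound the size of the exact diagram.

**Technical challenges.** The analysis in [HR15] relies on the order of the sites by weight being a random permutation. Under small noise this order can be essentially fixed, so backward analysis and random sampling do not apply. Moreover, a light site may border heavy sites in many distant places, so local bounds cannot simply be added up.

### Our Results

Multiply each weight by $e^{\sigma Z}$, where the variables $Z$ are independent standard Laplace variables. (Section 2.2 gives the general noise condition. Gaussian noise costs an additional polylogarithmic factor.) We prove the following bounds on the expected complexity, maximized over all sites and initial weights.

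| | Upper bound | Lower bound |
|---|---|---|
| plane | $O(n\sigma^{-1/4}\log^4(2/\sigma))$ | $\Omega(\min\{n^2,\ n\sigma^{-1/4}\})$ |
| $\mathbb R^d$ | $O(n\sigma^{-(d-1)/2})$ | $\Omega(n\sigma^{-d/2+O(\sqrt d)})$, for $n$ large |

**Significance of results.** Up to logarithmic factors, the planar bounds describe the whole transition from quadratic to linear complexity. Quadratic complexity survives noise of magnitude $n^{-4}$, and no polynomially larger noise. For $d\ge3$, noise also removes the superlinear complexity that is already present without weights. The upper bounds do not depend on the spread of the sites or on the ratios between the weights.

**Outline of technique.**

(A) **Protected sets.** Lowering the weights of the sites that define a face by a factor $e^{-\sigma}$ changes probabilities by only a constant factor. Afterwards these sites beat all others by a margin of $\sigma$. It therefore suffices to count sets that win with a margin, which is a deterministic problem. This step is in the spirit of the gap arguments of Beier and Vöcking [BV06] and the log-Lipschitz arguments of Dadush and Huiberts [DH18].

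(B) **Packing.** Combining the location of a face with a gradient there maps distinct protected sets to well separated segments. A volume argument then gives the bound in $\mathbb R^d$. The map goes back to Minty [Min62] and Dudley [Dud74]. A related tradeoff between lengths and angles appears in [HLZ25].

(C) **Paths of length two.** In the plane, packing gives only $n\sigma^{-1/2}$. To reach $n\sigma^{-1/4}$, we cut the neighbors of each heavy site into blocks. We show that a block has total overlap roughly $\sigma^{-1/2}$ with all blocks of similar shape, and then apply Cauchy–Schwarz. The underlying fact is that sites tied at a point induce an *ordinary* Voronoi diagram after an inversion about that point.

**Organization.** Section 2 contains the definitions. Section 3 carries out (A) and (B), and Section 4 carries out (C). Section 5 states the main theorem and some consequences. The lower bounds are in Appendix A.

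## 2. Preliminaries

### 2.1. Multiplicative Voronoi diagrams

Let $S$ be a set of $n$ distinct weighted points in $\mathbb R^d$, where $d\ge2$ is a constant. Put
$$f_a(x)=\ln\bigl(w_a\|x-a\|\bigr),$$
and let $N(x)$ be the set of sites minimizing $f_a(x)$. A ***face*** of the diagram is a connected component of a set $\{x : N(x)=J\}$. The ***complexity*** of the diagram is its number of faces. A ***tie set*** is a set $N(x)$ with at least two elements.

If $w_c\ge w_a$, the region $\{f_c\le f_a\}$ is a ball or a halfspace that contains $c$ and not $a$. The inversion $p^*=(p-o)/\|p-o\|^2$ about a point $o$ satisfies
$$\|p^*-q^*\|=\frac{\|p-q\|}{\|p-o\|\,\|q-o\|}. \tag{2.1}$$
Since $-\nabla f_a(x)$ is the image of $a$ under inversion about $x$, we have
$$\|\nabla f_a(x)-\nabla f_b(x)\|=\frac{\|a-b\|}{\|x-a\|\,\|x-b\|}. \tag{2.2}$$

The weights are *generic* if they are distinct and, for every $J$, the $|J|-1$ equations stating that the sites of $J$ are tied have independent gradients at each solution. The solutions then form a sphere $\Sigma_J$ of dimension $d+1-|J|$, or the empty set. In particular, tie sets have at most $d+1$ elements. By Sard's theorem, almost all weights are generic.

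**Lemma 2.1.** *For generic weights, the complexity is $O(n+T)$, where $T$ is the number of tie sets. In the plane it suffices to count tie sets of size two.*

*Proof.* Near a point $x$, the diagram is diffeomorphic to the product of a piece of $\Sigma_{N(x)}$ with the normal fan of a simplex. Hence $x$ lies in the closure of $O(1)$ faces. All faces but one are bounded. Charge each bounded face to a point $x$ of its closure that maximizes a generic linear function. Then $N(x)$ is a tie set, and $x$ is one of at most two local maxima of that function on $\Sigma_{N(x)}$.

In the plane, inversion about a site turns its cell into the complement of a union of disks. Only the disks of adjacent sites appear on the boundary, and a union of $k$ disks has complexity $O(k)$ [KLPS86]. ∎

### 2.2. Perturbing the weights

**Definition 2.2.** For $0<\sigma\le1$, random weights are ***$\sigma$-smooth*** if they are independent and each $\ln w_a$ has a density $p_a$ satisfying
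$$p_a(t-\sigma)\ge p_a(t)/e$$
for all $t$ outside an exceptional set of probability at most $n^{-d-1}$.

Different sites may have different densities. For arbitrary initial weights $\bar w_a$, the weights $\bar w_ae^{\sigma Z_a}$ are $\sigma$-smooth if the $Z_a$ are standard Laplace variables. If the $Z_a$ are standard Gaussians, the weights are $\Theta(\sigma/\sqrt{\log n})$-smooth, with exceptional set $Z_a<-\sqrt{2(d+1)\ln n}$.

### 2.3. Counting scales

The next lemma is a form of the counting argument behind well-separated pair decompositions [CK95].

**Lemma 2.3.** *Let $P$ be a finite point set and let $K\ge2$. For each integer $i$, let $P_i\subseteq P$ have pairwise distances at least $2^i/K$. Suppose that every point of $P_i$ has a point of $P$ at distance between $2^i/K$ and $2^iK$. Then $\sum_i|P_i|=O(|P|\log K)$.*

*Proof.* Let $M_j=P$ for $j$ sufficiently negative. In general, let $M_j$ be a maximal $2^j$-separated subset of $M_{j-1}$. Every point of $P$ is within distance $2^{j+1}$ of $M_j$. Put $t=\lceil\log_2K\rceil+3$.

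Round each point of $P_i$ to its nearest point in $M_{i-t}$. The rounded points are distinct, and each has another point of $M_{i-t}$, its mate, within distance $2^{i+t}/4$. The rounded points that lie in $M_{i+t}$ have distinct mates, none of which lies in $M_{i+t}$. Thus $|P_i|\le2(|M_{i-t}|-|M_{i+t}|)$, and the sum telescopes. ∎

## 3. Bounding the complexity of the perturbed diagram

### 3.1. Protected sets

The following term is borrowed from Boissonnat *et al.* [BDG13].

**Definition 3.1.** Let $0<h\le1$. A set $J$ with $2\le|J|\le d+1$ is ***$h$-protected*** if there is a ***witness*** point $x_J$ at which all $f_a$, $a\in J$, are equal, and every other $f_b$ is larger by at least $h$. We fix one witness for each protected set.

**Lemma 3.2.** *For $\sigma$-smooth weights and $2\le k\le d+1$, the expected number of tie sets of size $k$ is at most $k$ plus $e^k$ times the expected number of $\sigma$-protected sets of size $k$.*

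*Proof.* Fix a set $J$ of size $k$, and subtract $\sigma$ from $\ln w_a$ for every $a\in J$. If $J$ was a tie set, it is now $\sigma$-protected. This translation decreases the joint density by a factor of at most $e^k$, unless one of these $k$ weights was exceptional. Hence
$$\Pr[J\text{ is a tie set}]\le e^k\Pr[J\text{ is }\sigma\text{-protected}]+kn^{-d-1}.$$
Sum over $J$. ∎

From here until Section 5, the weights are fixed and arbitrary, and "protected" means $h$-protected.

### 3.2. Packing the protected sets

For a protected set $J$, fix a heaviest site $c\in J$, and let
$$\operatorname{size}(J)=\max_{a\in J}\frac{w_a}{w_c}\|a-c\|.$$
A site $a$ attaining the maximum is the *partner* of $c$ in $J$. Since $w_a\|a-c\|\le w_a\|x_J-a\|+w_a\|x_J-c\|\le 2w_c\|x_J-c\|$, we have
$$\|x_J-c\|\ge\operatorname{size}(J)/2. \tag{3.1}$$
Every point $x$ in the cell of $c$ satisfies $w_c\|x-c\|\le w_a\|x-c\|+w_a\|a-c\|$. So for such $x$,
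$$\|x-c\|\le2\operatorname{size}(J)\qquad\text{if the partner has }w_a\le w_c/2. \tag{3.2}$$

Partition the protected sets into ***groups*** according to $|J|$, the weight class $\lfloor\log_2w_c\rfloor$, the scale $i=\lfloor\log_2\operatorname{size}(J)\rfloor$, and the cell containing $c$ in the grid of side $2^i$.

**Lemma 3.3.** *There are $O(n)$ nonempty groups.*

*Proof.* First consider sets whose partner has $w_a\le w_c/2$. By (3.1) and (3.2), all such sets with the same $c$ have sizes within a factor $4$ of each other. They therefore occupy $O(1)$ groups per site.

For the other sets, fix the weight class $u$, and let $P$ consist of the sites with weights in $[2^{u-1},2^{u+1})$. At scale $i$, both $c$ and its partner lie in $P$, at distance between $2^i$ and $2^{i+2}$. Choose one such $c$ in each occupied grid cell, and keep a constant fraction of them that is $2^i$-separated. Lemma 2.3 shows that $O(|P|)$ groups are occupied. Each site lies in two of the sets $P$. ∎

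**Lemma 3.4.** *Each group contains $O(h^{-(d-1)/2})$ sets.*

*Proof.* Rescale and translate so that $w_c$ and $\operatorname{size}(J)$ lie in $[1,2)$, and $c\in[0,1]^d$, throughout the group. Every site $b$ that occurs has $w_b=O(1)$ and $w_b\|b\|=O(1)$. Thus the quadratic polynomials $\phi_b(x)=w_b^2\|x-b\|^2$ have bounded coefficients.

By (3.1), $\|x_J-c\|=\Theta(1+\|x_J\|)$. By (2.2), the partner $a$ satisfies
$$\|\nabla f_a(x_J)-\nabla f_c(x_J)\|=\frac{\operatorname{size}(J)}{\|x_J-c\|^2}.$$
So for the sets with $\|x_J\|\le1$, the following hold at $x_J$:

* the $\phi_b$ with $b\in J$ have a common value $\Theta(1)$;
* all other $\phi_b$ exceed this value by $\Omega(h)$;
* $\|\nabla\phi_a-\nabla\phi_c\|=\Omega(1)$.

The sets with $\|x_J\|>1$ have the same properties in the variable $x^*=x/\|x\|^2$, with the polynomials
$$\phi_b(x)/\|x\|^2=w_b^2-2w_b^2\,b\cdot x^*+w_b^2\|b\|^2\|x^*\|^2.$$
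Indeed, this change of variable multiplies the length of $\nabla(f_a-f_c)$ by $\|x\|^2$. It therefore suffices to treat the first case.

For $\lambda\in[0,1/2]$, let $\psi_{J,\lambda}=\sum_{b\in J}\phi_b+\lambda(\phi_a-\phi_c)$. Let $M=O(1)$ bound the Hessians of these functions, and define
$$z_{J,\lambda}=(M+1)x_J-\nabla\psi_{J,\lambda}(x_J).$$
As $\lambda$ varies, this point traces a segment of length $\Omega(1)$ inside a fixed ball of radius $O(1)$.

Take $(J,\lambda)$ and $(J',\lambda')$ with $J\ne J'$, and write $x,\psi,z$ and $x',\psi',z'$ for their data. Both functions are combinations of the $\phi_b$ with coefficients at least $1/2$ and total $|J|$. Some site of $J'$ is not in $J$, so $\psi'(x)-\psi(x)=\Omega(h)$. Likewise $\psi(x')-\psi'(x')=\Omega(h)$. Adding these and using Taylor's formula,
$$
\begin{aligned}
\Omega(h)&\le(\nabla\psi(x)-\nabla\psi'(x'))\cdot(x'-x)+M\|x-x'\|^2\\
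&=(z-z')\cdot(x-x')-\|x-x'\|^2\ \le\ \|z-z'\|^2/4.
\end{aligned}
$$
The segments are therefore $\Omega(\sqrt h)$ apart. They have disjoint neighborhoods, each of volume $\Omega(h^{(d-1)/2})$. ∎

Combining the two lemmas gives the following.

**Theorem 3.5.** *Any $n$ weighted sites in $\mathbb R^d$ have $O(nh^{-(d-1)/2})$ protected sets.*

## 4. The number of protected pairs in the plane

Let $L=\log_2(2/h)$.

**Theorem 4.1.** *Any $n$ weighted sites in the plane have $O(nh^{-1/4}L^4)$ protected pairs.*

In this section $\varepsilon>0$ is a sufficiently small absolute constant. The constants in $O(\varepsilon)$ and in bounds on derivatives are independent of $\varepsilon$. Constants in counting bounds may depend on it. A family of points is ***$\rho$-sparse*** if each disk of radius $\rho$ contains $O(1)$ of them.

### 4.1. Reduction to local instances

**Definition 4.2.** A ***local instance*** with parameter $r\le2\varepsilon$ is a set of protected pairs $e=(c,a)$, called *edges*, each with a *heavy* site $c$ and a *light* site $a$, such that:

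(A) the witnesses lie in a square of side $\varepsilon$, and the light sites lie in another such square;

(B) every edge satisfies $1\le\|x_e-a\|<2$ and $r\le\|x_e-c\|<2r$.

**Lemma 4.3.** *A local instance on $m$ sites has $O(mh^{-1/4}L^2)$ edges.*

We first deduce the theorem from this lemma.

*Proof of Theorem 4.1.* Suppose $a$ lies in a protected pair that has witness $x$ and does not contain $b$. Suppose also that $b\in N(x')$, and that $\|x-a\|,\|x'-b\|\ge t$. Adding $f_b(x)-f_a(x)\ge h$ and $f_a(x')-f_b(x')\ge0$ cancels the weights, and gives
$$h\le\ln\frac{\|x-b\|}{\|x-a\|}+\ln\frac{\|x'-a\|}{\|x'-b\|}\le\frac{2\|a-b\|}{t}. \tag{4.1}$$
Write each pair as $(c,a)$ with $w_c\ge w_a$.

*Pairs with $w_a>\varepsilon w_c$.* Suppose the pairs of this kind in one group involve $m$ sites. By Lemma 3.4, their number is at most
$$\min\{m^2,O(h^{-1/2})\}=O(mh^{-1/4}).$$
Fix the weight class and the scale $i$. Each site involved has a partner at distance $\Theta(2^i)$, and occurs in $O(1)$ groups. By (3.1) and (4.1), these sites are $\Omega(h2^i)$-separated. A site is involved with $O(1)$ weight classes, so Lemma 2.3 gives $\sum m=O(nL)$.

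*Pairs with $w_a\le\varepsilon w_c$.* By (3.1) and (3.2), the distances $\|x_e-c\|$ agree up to a constant factor over all such pairs with the same $c$.

For a large constant $C$, each $c$ has at most one pair with $\|x_e-a\|\ge C\|x_e-c\|/h$. Indeed, if $(c,a)$ and $(c,b)$ were two, then each of $f_a,f_b$ would change by less than $h$ between the two witnesses, whereas $f_a-f_b$ changes by at least $2h$. Discard these at most $n$ pairs.

Partition the rest according to $\lfloor\log_2w_a\rfloor$, $\lfloor\log_2\|x_e-c\|\rfloor$, $i=\lfloor\log_2\|x_e-a\|\rfloor$, and the cells containing $a$ and $x_e$ in the grid of side $\varepsilon2^i$. After scaling by $2^{-i}$, each part is a local instance.

A site is heavy in $O(L)$ instances, since there are $O(L)$ choices of $i$, and then $O(1)$ choices for the other data. In particular, the instances with a single light site have $O(nL)$ edges in total. Discard them too.

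Now fix $\lfloor\log_2w_a\rfloor$ and $i$. By (4.1), the light sites involved are $\Omega(h2^i)$-separated. Each has another one within distance $2^i$, and each is light in $O(L)$ of these instances. By Lemma 2.3, the total number of sites over all instances is $O(nL^2)$. Lemma 4.3 completes the proof. ∎

The rest of this section proves Lemma 4.3, so fix a local instance. In complex notation, the conjugate of $\nabla(f_a-f_b)$ is $(a-b)/((x-a)(x-b))$. Hence, for light sites $a,b$, within distance $1/4$ of the witnesses we have
$$\|\nabla(f_a-f_b)\|=\Theta(\|a-b\|),\qquad \|\nabla^k(f_a-f_b)\|=O(\|a-b\|)\quad(k=2,3). \tag{4.2}$$
So two edges $e,e'$ with different light sites $a,b$ satisfy
$$\|x_e-x_{e'}\|\cdot\|a-b\|=\Omega(h). \tag{4.3}$$
The ***light diameter*** of a set of edges is the diameter of its set of light sites.

### 4.2. A bound on the sum of light diameters

**Lemma 4.4.** *Let $E_1,E_2,\ldots$ be sets of edges with light diameters $q_1,q_2,\ldots$, whose union has light diameter at most $Q$. Suppose the witnesses of $E_i$ lie within distance $\rho$ of a point $o_i$. Suppose also that the $o_i$ are $\rho$-sparse and lie in a disk of radius $\ell$, where $\rho\le\ell=O(\varepsilon)$. Then $\sum_iq_i=O(Q\ell/\rho)$.*

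*Proof.* Put the origin at a witness, and fix one of the light sites $a_0$. Let
$$u(x)=\min_a\,(f_a-f_{a_0})(x)-CQ\|x\|^2,$$
where $a$ ranges over the light sites involved. By (4.2), for a suitable constant $C$, the function $u$ is concave and $O(Q)$-Lipschitz near the witnesses. So the negative of its Laplacian is a nonnegative measure $\mu$. By the divergence theorem, $\mu$ gives mass $O(Q\ell)$ to a disk of radius $10\ell$.

Take two edges of $E_i$ realizing $q_i$, with witnesses $x,x'$. They provide supergradients $g,g'$ of $u$ at $x,x'$ with $\|g-g'\|\ge\Omega(q_i)-O(Q\rho)$. The function
$$\chi(p)=u(x)+g\cdot(p-x)-u(p)$$
is convex and nonnegative, vanishes at $x$, and is at least $(g-g')\cdot(p-x')$. On the circle of radius $8\rho$ about $x$, its radial derivative is at least $\chi/(8\rho)$. On a third of that circle, $\chi\ge2\rho\|g-g'\|$. Thus the enclosed disk has $\mu$-mass $\Omega(\rho\|g-g'\|)$.

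These disks have bounded overlap, and there are $O(\ell^2/\rho^2)$ of them. Summing gives $\sum q_i=O(Q\ell/\rho+Q\ell^2/\rho)=O(Q\ell/\rho)$. ∎

### 4.3. Untangling the heavy sites

Partition the edges into ***boxes***, according to the cells containing $x_e$ and $c$ in the grid of side $\varepsilon r$. Each heavy site occurs in $O(1)$ boxes.

Within a box we use *box coordinates* $x=(s,y)$. These are obtained by a similarity of ratio $\Theta(1/r)$ that puts the witnesses within $O(\varepsilon)$ of the origin and the heavy sites within $O(\varepsilon)$ of $(0,-1)$. Within distance $O(\varepsilon)$ of the origin, heavy sites have $\nabla f_c=(0,1)+O(\varepsilon)$. The derivatives of the light functions $f_a$ there are $O(\varepsilon)$.

Let $e=(c,a)$ and $e'=(c',a')$ be edges of the box. On moving from $x_e$ to $x_{e'}$, the function $f_c-f_{a'}$ does not decrease and $f_{c'}-f_a$ does not increase. Hence
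$$|y_e-y_{e'}|=O(\varepsilon)\,|s_e-s_{e'}|.$$
In particular the abscissas $s_e$ are distinct, and we order the edges of the box by them.

**Lemma 4.5.** *From a box of light diameter $q$, one can delete $O(rq/\sqrt h)$ edges so that no four remaining edges have heavy sites $c,c',c,c'$, in this order, with $c\ne c'$.*

*Proof.* If $q=0$, each heavy site has one edge, so assume $q>0$. Fix a light site $a_0$ of the box. Write $\tilde f_b=f_b-f_{a_0}$ for every site $b$, and $F=\min_b\tilde f_b$. By (4.2), there is a $\beta_0=\Theta(rq)=O(\varepsilon)$ such that the first two derivatives of $\tilde f_a$ are at most $\beta_0/2$ for each light site $a$ of the box.

*Two increasing sequences.* Let $\beta\in\{\beta_0,1/2\}$. For an edge $e=(c,a)$, choose $\lambda\in[0,1]$ so that $\psi_e=(1-\lambda)\tilde f_a+\lambda\tilde f_c$ has a gradient of the form $(t_e,\beta)$ at $x_e$. Then $\lambda=\Theta(\beta)$, so $t_e$ and the Hessian of $\psi_e$ are $O(\beta)$. Moreover $\psi_e\ge F$, with equality at $x_e$.

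Put $G_e=F(x_e)-\beta y_e$. For $e<e'$ and $\Delta s=s_{e'}-s_e$, Taylor's formula for $\psi_e$ and $\psi_{e'}$ gives
$$t_{e'}-C\beta\,\Delta s\ \le\ \frac{G_{e'}-G_e}{\Delta s}\ \le\ t_e+C\beta\,\Delta s, \tag{4.4}$$
for an absolute constant $C$. So $3C\beta s_e-t_e$ increases along the box, by $O(\beta)$ in total. Call this sequence $\zeta_e$ for $\beta=\beta_0$, and $z_e$ for $\beta=1/2$.

For $\beta=1/2$, both $\lambda$ and $1-\lambda$ are at least $1/3$. Protection then gives each inequality in (4.4) a slack of $h/(3\Delta s)$. Therefore any two edges satisfy
$$\Delta z=\Omega(\Delta s+h/\Delta s)=\Omega(\sqrt h). \tag{4.5}$$

The gradient for $\beta=1/2$ is the point of ordinate $1/2$ on the segment from the gradient for $\beta=\beta_0$ to $\nabla\tilde f_c(x_e)$. The last vector is Lipschitz in $x_e$. So two edges *with the same heavy site* satisfy
$$\Delta z=O(\Delta\zeta+\Delta s). \tag{4.6}$$

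*The deletion.* For $e<e'$ with the same heavy site, call the closed interval $[e,e']$ *steep* if $\Delta\zeta\ge\varepsilon\,\Delta s$. Delete every edge lying in a steep interval. By (4.5) and (4.6), a steep interval contains $O(\Delta\zeta/\sqrt h)$ edges. Some subfamily of the steep intervals has the same union and covers each point at most twice. Hence $O(\beta_0/\sqrt h)$ edges are deleted.

*No alternation remains.* Let $e_1<e_2<e_3$ be remaining edges with heavy sites $c,c',c$ and witnesses $x_i=(s_i,y_i)$. We show that $w_{c'}>w_c$. This rules out $c,c',c,c'$, which would also give $w_c>w_{c'}$.

Take $\beta=\beta_0$, and let $G(s)$ be the quadratic interpolating the three values $G_{e_i}$. The interval $[e_1,e_3]$ is not steep, so the three values $t_{e_i}$ differ by $O(\varepsilon)(s_3-s_1)$. By (4.4), $G'$ and $G''$ are $O(\varepsilon)$ on $[s_1,s_3]$. The curve
$$\tilde f_c(s,y)=\beta y+G(s)$$
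passes through $x_1$ and $x_3$. By implicit differentiation, it is a graph with slope $O(\varepsilon)$ and second derivative $-1+O(\varepsilon)$.

Let $p$ be its point with abscissa $s_2$. Since $\tilde f_c(x_2)>F(x_2)$, the point $p$ is below $x_2$. The function $\tilde f_{c'}-\beta y-G(s)$ vanishes at $x_2$ and increases with $y$, so $f_{c'}(p)<f_c(p)$. The circle through $x_1,p,x_3$ has radius $1+O(\varepsilon)$, and its center is within $O(\varepsilon)$ of $(0,-1)$.

Suppose $w_c\ge w_{c'}$. Then $\{f_c\le f_{c'}\}$ is a disk or halfplane containing $x_1$ and $x_3$ but not $p$. It therefore contains the long arc of this circle from $x_1$ to $x_3$, and hence the convex hull of that arc. This hull contains $c'$, a contradiction. ∎

By Lemma 4.4 with $\rho=r$, the sum of $rq$ over all boxes is $O(1)$. The total number of deleted edges is thus at most
$$\min\{m^2,O(h^{-1/2})\}=O(mh^{-1/4}). \tag{4.7}$$

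A *run* is a maximal sequence of consecutive remaining edges of a box that have the same heavy site. A Davenport–Schinzel sequence of order $2$ on $k$ symbols has length at most $2k-1$ [SA95], so there are $O(m)$ runs. Cut each run into ***blocks*** of
$$D=72\,\lceil h^{-1/4}L^2\rceil$$
consecutive edges. This leaves $O(mD)=O(mh^{-1/4}L^2)$ edges unused. It remains to count the edges in blocks.

### 4.4. The light sites of a block are not concentrated

Let $A_B$ be the set of the $D$ light sites of a block $B$. The *anchor* of $B$ is its first witness. Its *width* is the difference between its last and first abscissas, measured in the original units.

**Lemma 4.6.** *Let $B$ have width at most $\rho$, and let $q>0$ and $j\ge72$. The number of sites of $A_B$ that have at least $j$ sites of $A_B$ within distance $q$ is $O(\rho q/(jh))$.*

*Proof.* Use box coordinates, and let $c$ be the heavy site of $B$. For $a\in A_B$, let $s_a$ be the abscissa of its witness. Near the origin, the bisector of $c$ and $a$ is the graph of a concave function $\gamma_a$, namely the top of a circle of radius $1+O(\varepsilon)$. Protection gives
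$$\gamma_b(s_a)\ge\gamma_a(s_a)+h/2\qquad(b\ne a).$$
The function $f_a-f_b$ vanishes between the two witnesses. So, by (4.2) and implicit differentiation, the first two derivatives of $\gamma_a-\gamma_b$ are $O(r\|a-b\|)$, where $\|a-b\|$ is in the original units.

Partition $A_B$ by a grid of side $q$, and call a cell *full* if it has at least $j/9$ sites. Every site we are counting lies in a full cell or next to one. Charging its cell to the most populated of these nine cells, we see that it suffices to count the sites in full cells.

Order the $k$ sites of a full cell by $s_a$. For consecutive sites $a,b$, let
$$\delta(a,b)=\frac{(\gamma_a-\gamma_b)(s_b)+(\gamma_b-\gamma_a)(s_a)}{s_b-s_a}\ \ge\ \frac{h}{s_b-s_a}.$$
Put $u_a=\gamma_a-\gamma_{a_0}$, for a fixed site $a_0$ of the cell. Then
$$\delta(a,b)\le u_a'(s_a)-u_b'(s_b)+O(rq)(s_b-s_a).$$
So the values $\delta(a,b)$ in the cell sum to $O(rq)$. For a suitable $\delta_0=\Theta(rq/j)$, at most $k/8$ of them exceed $\delta_0$.

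Call a site *good* if it has both a predecessor and a successor in its cell, and both corresponding values of $\delta$ are at most $\delta_0$. Since $k\ge8$, at least $k-2-k/4\ge k/2$ sites of the cell are good.

We claim that any two good sites $a,b$ with $s_a<s_b$, from any full cells, satisfy $s_b-s_a\ge h/(12\delta_0)$. Suppose not. The graphs of $\gamma_a$ and $\gamma_b$ cross at some $s_0\in(s_a,s_b)$. Let $\pi_a,\pi_b$ be the power functions of the two circles, and let
$$M(s)=\frac{(\pi_b-\pi_a)(s,\gamma_a(s))}{s-s_0}=(2+O(\varepsilon))\,\frac{\gamma_a(s)-\gamma_b(s)}{s-s_0}.$$
The function $\pi_b-\pi_a$ is affine and vanishes at the crossing. So $M(s)$ is an affine function of the slope of the chord of $\gamma_a$ from $s_0$ to $s$. As $\gamma_a$ is concave, $M$ is monotone. Also,
$$M(s_b)\ge \frac{h}{2(s_b-s_a)}>6\delta_0.$$

Let $a^+$ be the successor of $a$, with abscissa $s^+$. Then $s^+-s_a\ge h/\delta_0$, so $s^+>s_b$ and $s^+-s_0\ge(s^+-s_a)/2$. Moreover,
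$$(\gamma_a-\gamma_b)(s^+)\le(\gamma_a-\gamma_{a^+})(s^+)\le\delta_0(s^+-s_a).$$
Hence $M(s^+)\le6\delta_0$. Symmetrically, the predecessor of $b$ has abscissa $s^-<s_a$, and $M(s^-)\le6\delta_0$. This contradicts monotonicity, and proves the claim.

The abscissas span $O(\rho/r)$ in box coordinates, so there are at most $1+O(\rho q/(jh))$ good sites. The term $1$ can be dropped, since a full cell has at least four good sites. ∎

### 4.5. Counting paths of length two

Partition the blocks into ***classes***. The blocks of one class have widths in $[\rho/4,\rho/2)$ and light diameters in $[Q,2Q)$, for powers of two $\rho$ and $Q$. In addition, their first light sites lie in the same cell of the grid of side $Q$. By (4.3), each light site occurs in $O(L^2)$ classes.

Fix a class. The witnesses of a block are within distance $\rho$ of its anchor. Blocks of the same box occupy disjoint intervals of abscissas, and a disk of radius $\rho=O(r)$ contains witnesses of $O(1)$ boxes. So the anchors are $\rho$-sparse, and Lemma 4.4 shows that
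$$\text{a disk of radius }\ell\ge\rho\text{ contains }O(\ell/\rho)\text{ anchors of the class.} \tag{4.8}$$
Lemma 4.6 with $j=D$ and $q=1$ gives $\rho=\Omega(D^2h)$. Hence the class has $O(1/\rho)=O(h^{-1/2})$ blocks.

**Lemma 4.7.** *For every block $B$, we have $\sum_{B'}|A_B\cap A_{B'}|=O(h^{-1/2}L^2)$, where $B'$ ranges over the class of $B$.*

*Proof.* Let $o$ be the anchor of $B$. The blocks with anchors within distance $\rho/\varepsilon$ of $o$ contribute $O(D)$. Those sharing fewer than $72$ sites with $B$ contribute $O(h^{-1/2})$.

Partition the other blocks into families, so that within one family:

* the anchors have distance in $[\ell,2\ell)$ from $o$, and the same direction from $o$ up to an angle $\varepsilon$;
* the set $A_B\cap A_{B'}$ has diameter in $(q/2,q]$ and size in $[j,2j)$.

Here $\ell$, $q$ and $j/72$ are powers of two, and there are $O(L^2)$ choices of $(\ell,q)$. We show that one family contributes
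$$O\Bigl(\min\Bigl\{\frac{j\ell}{\rho},\ \frac{\rho}{j\ell h}\Bigr\}\Bigr). \tag{4.9}$$
Summing (4.9) over $j$ gives two geometric series with total $O(h^{-1/2})$, which proves the lemma. The first bound in (4.9) follows from (4.8), so we turn to the second.

*Inverting.* Let $B'$ be in the family, with anchor $x$. Let $a\in A_B\cap A_{B'}$ and $b\in A_B\setminus\{a\}$. The function $f_a-f_b$ vanishes within distance $\rho$ of $o$, and is negative somewhere within distance $\rho$ of $x$. By (4.2),
$$(f_a-f_b)(x)-(f_a-f_b)(o)\le O(\rho\|a-b\|).$$
Invert about $o$. By (2.1), the left side equals $\ln\|x^*-a^*\|-\ln\|x^*-b^*\|$. Distances between light sites change by a constant factor, and their distances to $x^*$ are $\Theta(1/\ell)$.

Write $\xi=x^*-a^*$, and let $v_b$ be the unit vector from $a^*$ to $b^*$. Passing to squared distances and expanding, we obtain
$$\xi\cdot v_b\le\tfrac12\|a^*-b^*\|+\omega,\qquad\text{where }\omega=\Theta(\rho/\ell^2). \tag{4.10}$$
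If $b$ also lies in $A_{B'}$, exchanging the roles of $a$ and $b$ gives
$$\xi\cdot v_b\ge\tfrac12\|a^*-b^*\|-\omega. \tag{4.11}$$

Rotate so that the vectors $\xi$ of the family point upward, up to an angle $O(\varepsilon)$. Since $\ell$ and $\omega\ell$ are $O(\varepsilon)$, inequalities (4.10) and (4.11) show that the images of any two sites of $A_B\cap A_{B'}$ span a line of slope $O(\varepsilon)$. Call a site of this set *inner* for $B'$ if its image is neither leftmost nor rightmost. At least half of the sites of the set are inner.

*Claim: a site $a$ is inner for $O(1/(q\ell))$ blocks of the family.*

If $q\le\omega/\varepsilon$, the claim follows from (4.8), since then $\ell/\rho=O(1/(q\ell))$. So assume $q>\omega/\varepsilon$.

Take a block for which $a$ is inner, with vector $\xi$. Let $v_-$ and $v_+$ be the unit vectors from $a^*$ to the leftmost and rightmost images. Put $\nu=v_++v_-$ and $\tau=v_+-v_-$. Then $\tau=(2,0)+O(\varepsilon)$, and $\nu\perp\tau$. By (4.10) and (4.11), $\xi\cdot\nu$ is positive and $\Theta(q)$. So $\nu$ points almost upward and has length $\Theta(q\ell)=O(\varepsilon)$.

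Let $\xi',\nu',\tau'$ belong to a second block for which $a$ is inner, and put $\eta=\xi'-\xi$. Applying (4.10) to $\xi'$ and (4.11) to $\xi$ gives $\eta\cdot v_\pm\le2\omega$. Together with the symmetric statement, this says
$$\eta\cdot\nu+|\eta\cdot\tau|\le4\omega,\qquad-\eta\cdot\nu'+|\eta\cdot\tau'|\le4\omega.$$
The first inequality implies that either $\|\eta\|=O(\omega)$ or $\eta$ is almost vertical. If $\eta$ points almost upward, the first inequality gives $\|\eta\|=O(\omega/(q\ell))$. If it points almost downward, the second gives the same bound. In all cases it follows that $|\eta\cdot\tau|=O(\omega)$.

So the inverted anchors of all these blocks lie in a rectangle with sides $O(\omega)$ and $O(\omega/(q\ell))$. By (2.1) they are $\omega$-sparse, and the claim follows.

Finally, an inner site has at least $j$ sites of $A_B$ within distance $q$. By Lemma 4.6, there are $O(\rho q/(jh))$ such sites. Multiplying by $O(1/(q\ell))$ gives the second bound in (4.9). ∎

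*Proof of Lemma 4.3.* Consider a class with $k$ blocks and $m'$ light sites. Let $\deg(a)$ be the number of its blocks containing $a$. By Cauchy–Schwarz and Lemma 4.7,
$$(kD)^2=\Bigl(\sum_a\deg(a)\Bigr)^2\le m'\sum_{B,B'}|A_B\cap A_{B'}|=O(m'k\,h^{-1/2}L^2).$$
Thus the class has $kD=O(m'h^{-1/4})$ edges. The sum of $m'$ over all classes is $O(mL^2)$. Adding the deleted edges from (4.7) and the $O(mD)$ unused edges gives $O(mh^{-1/4}L^2)$. ∎

## 5. The Result and Applications

### 5.1. The result

**Theorem 5.1.** *Let $S$ be any set of $n$ points in $\mathbb R^d$ with $\sigma$-smooth weights. The expected complexity of its multiplicative Voronoi diagram is $O(n\sigma^{-(d-1)/2})$. For $d=2$, it is*
$$O\bigl(n\,\sigma^{-1/4}\log^4(2/\sigma)\bigr).$$

*Proof.* The weights are generic almost surely. Lemmas 2.1 and 3.2 reduce the problem to counting $\sigma$-protected sets, or protected pairs when $d=2$. Apply Theorems 3.5 and 4.1 with $h=\sigma$. ∎

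Combining this with the $O(n^2)$ worst case bound and Lemma A.1 settles the planar problem up to logarithmic factors.

**Corollary 5.2.** *Multiply each weight by $e^{\sigma Z_a}$, where the $Z_a$ are independent standard Laplace variables. The maximum expected complexity, over all sets of $n$ weighted points in the plane, is*
$$\min\{n^2,\ n\sigma^{-1/4}\},$$
*up to a factor polylogarithmic in $1/\sigma$. For standard Gaussian $Z_a$, the same holds up to a factor polylogarithmic in $n/\sigma$.*

### 5.2. Applications

#### 5.2.1. Weights from a single distribution

If $w$ has a nonincreasing density $\varphi$ on $(0,\infty)$, then $\ln w$ has density $e^t\varphi(e^t)$. This satisfies Definition 2.2 with $\sigma=1$.

**Corollary 5.3.** *Give any $n$ points in $\mathbb R^d$ independent weights with nonincreasing densities on $(0,\infty)$, such as exponential weights or weights uniform in $(0,1]$. The expected complexity of the diagram is $\Theta(n)$.*

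For these distributions, this removes both logarithms from the planar bound of [HR15]. That bound, unlike ours, holds for every common distribution.

#### 5.2.2. Unions of balls

The union of balls with centers $a$ and radii $1/w_a$ is the set $\{\min_af_a\le0\}$. Almost surely, each of its vertices lies on exactly $d$ spheres. Their centers form a tie set, and each tie set gives at most two vertices. Lemma 3.2 and Theorem 3.5 now yield the following.

**Corollary 5.4.** *Take any $n$ balls with distinct centers in $\mathbb R^d$, and multiply their radii by independent factors $e^{\sigma Z}$, with $Z$ standard Laplace. The expected number of vertices of the union is $O(n\sigma^{-(d-1)/2})$.*

## 6. Conclusions

Under relative noise $\sigma$ in the weights, a planar multiplicative Voronoi diagram retains at most about $\sigma^{-1/4}$ features per site in expectation, and this is attained. Three questions remain open.

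* We do not know whether the factor $\log^4(2/\sigma)$ can be removed.
* For $d\ge3$ the exact exponent is not determined. For $d=3$ it lies between $1/2$ and $1$.
* Lemma 3.2 needs room to lower a weight. It therefore does not cover noise with a sharp lower cutoff, such as a factor uniform in $[1-\sigma,1+\sigma]$.

## A. Lower bounds on the smoothed complexity

Here $w_a=\bar w_ae^{\sigma Z_a}$, where the $Z_a$ are independent, have densities, and satisfy $\Pr[|Z_a|>t]\le2e^{-t}$. This includes standard Laplace and Gaussian variables.

Both constructions use copies of a gadget. We place the copies, and any leftover sites, very far apart. Then, with probability at least $0.99$, no site outside a given copy is nearest anywhere in the bounded region considered for that copy.

**Lemma A.1.** *For every $n\ge2$ and $0<\sigma\le1$, there are $n$ weighted sites in the plane whose perturbed diagram has expected complexity $\Omega(\min\{n^2,n\sigma^{-1/4}\})$.*

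*Proof.* Let $k=\lfloor\min\{n/2,\ \sigma^{-1/4}/120\}\rfloor$. Every site has a nonempty cell, so we may assume $k\ge1$. Put $\varrho=1/(100k)$ and $\eta=1/(1000k^2)$, and note that $\eta^2\ge200\sigma$. For $1\le i,j\le k$, the gadget has:

* a light site $a_i=(i\eta,0)$, with initial weight $1$;
* a heavy site $c_j=(0,y_j)$, where $y_j=1+j/k$, with initial weight $y_j/\varrho$.

Fix $i$ and $j$. With probability more than $1/2$, both $|Z_{a_i}|$ and $|Z_{c_j}|$ are at most $2$. Assume this, and consider the vertical segment from $(i\eta,y_j)$ to $(i\eta,y_j+10\varrho)$. Before the perturbation, $c_j$ beats $a_i$ by a factor of at least $10$ at the bottom, and loses by a factor of at least $9$ at the top. So after the perturbation they are tied at some point $x=(i\eta,y)$, with $1\le y\le2.1$ and common value at most $\ln y+2\sigma<1$.

For $t=|i-i'|\ge1$, we have
$$\ln\|x-a_{i'}\|\ge\ln y+t^2\eta^2/20\ge\ln y+10t^2\sigma.$$
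Hence $a_{i'}$ can tie or beat the pair at $x$ only if $Z_{a_{i'}}\le-8t^2$. Every other heavy site has initial weighted distance at least $90$ from $x$, so it can do so only if its noise variable is at most $-1/\sigma$. These events have total probability at most
$$4\sum_{t\ge1}e^{-8t^2}+2ke^{-1/\sigma}<0.01.$$

So each of the $k^2$ pairs $\{a_i,c_j\}$ is a tie set with constant probability. Taking $\lfloor n/2k\rfloor$ copies gives $\Omega(nk)$ faces in expectation. ∎

The next gadget is a product of grids, of the kind used for Delaunay triangulations in [AAD12].

**Lemma A.2.** *Let $d\ge3$ and $p=\lfloor\sqrt{d+1}\rfloor-1$. For $n\ge\sigma^{-p/2}$, there are $n$ sites in $\mathbb R^d$ with equal initial weights whose perturbed diagram has expected complexity $\Omega(n\sigma^{-p^2/2})$. Here $p^2/2=d/2-O(\sqrt d)$.*

*Proof.* We may assume that $\sigma$ is below a small constant. Let $k=p+1$, and work in $\mathbb R^{k-1}\times(\mathbb R^p)^k$, which has dimension $k^2-1\le d$. Let $v_1,\ldots,v_k\in\mathbb R^{k-1}$ be unit vectors forming a regular simplex. Let $\Gamma$ consist of the points of $C\sqrt\sigma\,\mathbb Z^p$ of norm at most $c_0$, where $C$ is a large constant and $c_0$ is a small one.

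For each $j$ and each $u\in\Gamma$, the gadget has a site $a_{j,u}$. Its first component is $v_j$, its component in the $j$th copy of $\mathbb R^p$ is $u$, and its other components are zero.

Fix $u_1,\ldots,u_k\in\Gamma$. With constant probability, the $k$ sites $a_{j,u_j}$ all have $|Z|\le2$. Consider the points $x=(y,u_1,\ldots,u_k)$. When all $u_j=0$, the $k-1$ differences of the logarithmic distances to these sites define a local diffeomorphism of $y$ that fixes the origin. For small $c_0$ and $\sigma$, the implicit function theorem therefore gives a $y$, with $\|y\|\le1$, at which the $k$ perturbed sites are tied.

At this point,
$$\|x-a_{j,u}\|^2=\|x-a_{j,u_j}\|^2+\|u-u_j\|^2.$$
So a site at distance $t$ from $u_j$, in grid units, interferes with probability at most $2e^{-\Omega(C^2t^2)}$. For large $C$, these probabilities sum to less than $0.01$.

Thus each of the $|\Gamma|^k$ tuples is a tie set with constant probability. The gadget has $k|\Gamma|\le n$ sites, so its copies give $\Omega(n|\Gamma|^{k-1})=\Omega(n\sigma^{-p^2/2})$ faces in expectation. ∎
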